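\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\op}{\mathrm{Op}_h}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\hinf}{O(h^\infty)}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[A short proof of resolvent estimates in strips in 2D]{A short proof of
resolvent estimates in strips for obstacle and potential scattering in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scattering in the plane by strictly convex obstacles under the
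no-eclipse condition, or by a potential with a hyperbolic, one-dimensional
trapped set. We give a short proof of Vacossin's theorem that the cut-off
resolvent is holomorphic and polynomially bounded in a strip below the real
axis. The spectral gap for open quantum maps is not assumed. We derive it from
the fractal uncertainty principle by linearizing the map for a short
logarithmic time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gap and resolvent estimates}
Let $P=P(h)$ be an operator of one of the following two types.

\smallskip\noindent\emph{Obstacles.} Let $\mathcal O_1,\dots,\mathcal O_J\subset\R^2$
be bounded open convex sets with smooth, positively curved boundaries and
disjoint closures. Assume Ikawa's no-eclipse condition: no
$\overline{\mathcal O_j}$ meets the convex hull of the closures of two other
obstacles. Put $\mathcal O=\bigcup\mathcal O_j$ and
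$\Omega=\R^2\setminus\overline{\mathcal O}$. Then $P=-h^2\Delta_\Omega-E_0$ with
Dirichlet conditions and $E_0=1$, $p=|\xi|^2-1$, and $\Phi_t$ is the billiard flow.

\smallskip\noindent\emph{Potentials.} Let $V\in C_c^\infty(\R^2;\R)$ and $E_0>0$.
Then $P=-h^2\Delta+V-E_0$, $p=|\xi|^2+V-E_0$, and $\Phi_t=\exp(tH_p)$.

\smallskip
In both cases the trapped set $K_0$ is the union of the bounded trajectories in
$p^{-1}(0)$. For potentials we make the assumptions of \cite{NSZ11,V2}: $dp\ne0$
on $p^{-1}(0)$, the flow is hyperbolic on $K_0$, and $K_0$ has topological
dimension one.

Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $\overline{\mathcal O}$, respectively
near $\supp V$. The resolvent $R_h(z)=(P-z)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$
continues meromorphically from $\im z>0$ to a neighborhood of $0$. Its poles, the
resonances, are those of $\chi R_h(z)\chi$; see \cite[Chapter 4]{DZ}. The following
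result is Theorem 2 of Vacossin \cite{V2}.

\begin{thm}\label{main}
Let $P$ and $\chi$ be as above and let $K>0$. There are $\delta_0,\gamma,C,h_0>0$ and
$\beta\ge0$ such that, for $0<h\le h_0$, the rectangle
\[
\mathcal D_h=\{|\re z|\le\delta_0,\ -\gamma h\le\im z\le Kh\}
\]
contains no resonance, and $\|\chi R_h(z)\chi\|_{L^2\to L^2}\le Ch^{-\beta}$ for all
$z\in\mathcal D_h$.
\end{thm}

Its applications, an $O(h^{-1}|\log h|)$ bound on the real axis and local energy
decay for the wave equation, are given in \cite{V2} and are not repeated here.

\subsection{Earlier work and the present proof}
Under a pressure condition, results of this type are due to Ikawa \cite{Ik} and to
Nonnenmacher and Zworski \cite{NZ}. For convex co-compact hyperbolic surfaces,
Bourgain and Dyatlov \cite{BD} removed that condition by proving the fractal
uncertainty principle proposed by Dyatlov and Zahl \cite{DZa}.

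The proof in \cite{V2} has two parts. The first is a bound on the powers $M^N$,
$N\sim C|\log h|$, of an open quantum map. It is quoted from \cite{V1}, where it is
obtained by the method of Dyatlov, Jin and Nonnenmacher \cite{DJN}. That method
requires $C^{1+}$ regularity of the unstable lamination, propagation up to twice the
local Ehrenfest time, and an almost orthogonal grouping of words into clouds. The
second part expresses the resolvent through $(1-M)^{-1}$, using the reductions of
\cite{NSZ11,NSZ14}. These involve complex scaling, escape functions, and either a
Grushin problem or Poisson operators. Tao \cite{Tao} simplified the Grushin
reduction, while still relying on \cite{V1}.

We replace both parts, using three observations.

\begin{enumerate}
\item A wave packet follows the classical map up to an error $s=h^{1/2-\eps}$ at each
step. So only $s$-pseudo-orbits contribute to $M^N$. By shadowing, these stay within
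$O(s)$ of the trapped set except near their ends, however much the expansion rate varies.
\item In a ball slightly larger than $s$, and for a time of order $\eps|\log h|$, the
quantum map is a dilation and the trapped set has porous projections. The area $s^2$
exceeds $h$ by the factor $h^{-2\eps}$. A dilation by $h^{-3\eps}$ more than makes up
for this, so the fractal uncertainty principle applies to the ordinary Fourier transform.
\item If the theorem fails, there is an outgoing quasimode, and we only need its trace
$v$ on a section to satisfy $v=Mv$. For obstacles this is Green's formula against a
plane wave.
\end{enumerate}

Apart from the fractal uncertainty principle, on which \cite{V1} also rests, we quote
only classical material: the calculus of Fourier integral operators, propagation of
singularities, and basic facts on hyperbolic sets and open billiards.

Several ingredients are borrowed. Localization to distance about $h^{1/2}$ from the
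trapped set underlies the fractal Weyl bounds of \cite{Sj,NSZ14}, where it is done with
escape functions. It is combined with coherent states in \cite{V3}. The linear
approximation of wave packet propagation is classical \cite{CR}, and Faure and Tsujii
\cite{FT} use it in boxes of size $h^{1/2-\eps}$. The reduction of resolvent bounds to
microlocal uniqueness follows Burq \cite{Bu} and Bony, Fujii\'e, Ramond and Zerzeri
\cite{BFRZ}. Section \ref{s:pot} is the local monodromy construction of
\cite{SZ,NSZ11}, and \eqref{green} is a localized null-field identity \cite{Wa}. The
contribution of this note is the combination of (1) and (2), together with the
resulting shortcut (3).

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{s:maps} treats open quantum maps and Section \ref{s:quasi} constructs the
quasimode. Sections \ref{s:obs} and \ref{s:pot} conclude in the two cases.
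Appendix \ref{app} fixes notation, states the quoted analytic results and proves a
one-step lemma on wave packets.

\section{Proof of Theorem \ref{main}}

\subsection{A bound for open quantum maps}\label{s:maps}

\subsubsection{Definitions}
We write $Z(r)$ for the closed $r$-neighborhood of a set $Z$. Let $F$ be a smooth
symplectic diffeomorphism between open subsets of $T^*\R$. Let $\T$ be a compact,
invariant, hyperbolic and totally disconnected set. Assume that $\T$ has a compact
neighborhood $\mathcal V$, near which $F^{\pm1}$ are defined, such that every full orbit
contained in $\mathcal V$ lies in $\T$.

To allow the energy to vary, we consider symplectic maps $F_h$ with $F_h\to F_0:=F$ in
$C^\infty$ as $h\to0$. Let $\T_h$ be the set of points whose full $F_h$-orbit stays in
$\mathcal V$. By compactness, $\T_h\subset\T(o(1))$. For small $h\ge0$ the sets $\T_h$
are hyperbolic with uniform constants \cite[\S6.4]{KH}. Using an adapted norm, we can
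therefore choose uniformly bounded matrices $A_\rho\in SL_2(\R)$, $\rho\in\T_h$, whose
columns span the unstable and stable lines, with
\begin{equation}\label{frames}
d_\rho F_h\,A_\rho=A_{F_h\rho}\diag(\mu_\rho,\mu_\rho^{-1}),\qquad
1<\mu_*\le|\mu_\rho|\le L .
\end{equation}
For $h=0$, $A_\rho$ is continuous in $\rho$ up to sign. We take $L\ge2$ large enough to
bound $\|dF_h^{\pm1}\|$ on $\mathcal V$ as well. Put
$\Lambda_k=\Lambda_k(\rho)=\prod_{0\le j<k}\mu_{F_h^j\rho}$.

\subsubsection{Two dynamical lemmas}
An \emph{$s$-pseudo-orbit} is a sequence with $|F_h\rho_k-\rho_{k+1}|\le s$. The first
lemma is the usual shadowing lemma, with the uniformity that we need.

\begin{lem}\label{shadow}
There are $\delta,C>0$ and $\theta\in(0,1)$ such that, for small $h$, every
$s$-pseudo-orbit $\rho_{-m},\dots,\rho_m$ in $\T(2\delta)$ with $s\le\delta$ satisfies
$d(\rho_0,\T_h)\le C(s+\theta^m)$.
\end{lem}

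\begin{proof}
Let $q_k\in\T$ be a nearest point to $\rho_k$. Extend both sequences to $k\in\mathbb Z$
by the $F$-orbits of $q_{\pm m}$. For small $h$, all the jumps
$e_k=|F_h\rho_k-\rho_{k+1}|$ are $O(\delta)$. We look for an $F_h$-orbit
$\rho_k+A_{q_k}\zeta_k$, where $\zeta_k=(x_k,\xi_k)$ has maximum norm at most $\delta'$.
By \eqref{frames} for $h=0$, the orbit equation reads
\[
\zeta_{k+1}=\diag(\mu_k,\mu_k^{-1})\zeta_k+g_k(\zeta_k),\qquad
|\mu_k|\ge\mu_*,\quad |g_k(0)|\le Ce_k .
\]
The Lipschitz constant of $g_k=(g_k^1,g_k^2)$ is as small as we wish if $\delta'$,
$\delta$ and $h$ are small. Rewrite the equation as
\[
x_k=\mu_k^{-1}\big(x_{k+1}-g_k^1(\zeta_k)\big),\qquad
\xi_k=\mu_{k-1}^{-1}\xi_{k-1}+g^2_{k-1}(\zeta_{k-1}).
\]
For $\delta\ll\delta'$, the right side is a contraction of the $\delta'$-ball of
$\ell^\infty$, with some ratio $\theta<1$. Its fixed point gives an orbit in
$\mathcal V$, hence in $\T_h$, and satisfies
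$|\zeta_k|\le\theta\max_{|j-k|\le1}|\zeta_j|+C(e_{k-1}+e_k)$. Iterating this inequality
$m$ times from $k=0$ gives $|\zeta_0|\le C(s+\theta^m)$.
\end{proof}

For $\rho\in\T_h$, let $X_\rho^r$ and $Y_\rho^r$ be the projections of
$A_\rho^{-1}\big((\T_h\cap B(\rho,r))-\rho\big)$ on the first and second axes. Porosity
is defined in Section \ref{a:fup}.

\begin{lem}\label{porous}
There is $\nu>0$ such that, for small $h$ and $r$ and all $\rho\in\T_h$, the sets
$X_\rho^r$ and $Y_\rho^r$ are $\nu$-porous on all scales $\ge r^{3/2}$.
\end{lem}

\begin{proof}
\emph{Step 1: distortion.} Let
$\Psi_k(\zeta)=A_{F_h^k\rho}^{-1}\big(F_h^k(\rho+A_\rho\zeta)-F_h^k\rho\big)$. There is
$c_0>0$ such that
\begin{equation}\label{dist}
\big\|d\Psi_k(\zeta)-\diag(\Lambda_k,\Lambda_k^{-1})\big\|\le C\Lambda_k^2|\zeta|
\qquad\text{when }|\Lambda_k\zeta|\le c_0 .
\end{equation}
Indeed, suppose that $|\Psi_j(\zeta)|\le2|\Lambda_j\zeta|$ on this ball for $j<k$. Then
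$d\Psi_k(\zeta)$ is the product of the diagonal matrices in \eqref{frames}, the $j$-th
being perturbed by $O(|\Lambda_j\zeta|)$. So the left side of \eqref{dist} is at most
$|\Lambda_k|\big(\exp(C\sum_{j<k}|\Lambda_j\zeta|)-1\big)$. The sum is
$O(|\Lambda_k\zeta|)$ because $|\Lambda_j|$ grows geometrically. This gives \eqref{dist}
and, for $c_0$ small, the induction hypothesis for $j=k$.

\emph{Step 2: chains.} An \emph{$a$-chain} is a finite sequence with steps of length at
most $a$. We claim that there are $\nu_0,c_1>0$ such that, for $\ell\le c_1$, no
$\nu_0\ell$-chain in $\T_h$ joins two points at distance $\ge\ell$.

Suppose that such a chain starts at $\rho$. After shortening it, we may assume that it
stays in $B(\rho,2\ell)$. In the frame $A_\rho$, one coordinate of its last point has
modulus $\ge c\ell$. Reversing time if necessary, we may assume that it is the first.
Choose $k$ with $c_1/L\le|\Lambda_k|\ell\le c_1$. If $c_1$ is small, \eqref{dist} shows
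that $F_h^k$ maps the chain to a $C\nu_0$-chain whose ends are at distance at least
\[
c|\Lambda_k|\ell-C\Lambda_k^2\ell^2\ge c_2>0,
\]
with $c_2$ independent of $\nu_0$. This chain lies in $\T(o(1))$. But $\T$, being totally
disconnected, is a finite union of disjoint compact sets of diameter less than $c_2/2$.
This is a contradiction when $\nu_0$ and $h$ are small.

\emph{Step 3: projections.} By time reversal it is enough to treat $X^r_\rho$. Suppose
that $\nu$-porosity fails on an interval of length $\ell\ge r^{3/2}$, with $\nu\le1/6$.
Then $X_\rho^r$ contains a $2\nu\ell$-chain with ends at distance $\ge\ell/2$, and in
particular $\ell\le Cr$. Lift its points to $\T_h\cap B(\rho,r)$, and choose $k$ with
$|\Lambda_k|\asymp r^{-1/3}$. By \eqref{dist},
\[
\Psi_k(x,\xi)=(\Lambda_kx,0)+O(r^{4/3})\qquad\text{for }|(x,\xi)|\le Cr,
\]
whereas $cr^{7/6}\le|\Lambda_k|\ell\le Cr^{2/3}$. So for $r$ small, depending on $\nu$,
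the images of the lifted points under $F_h^k$ form a $C\nu|\Lambda_k|\ell$-chain in
$\T_h$ with ends at distance $\ge c|\Lambda_k|\ell$. For small $\nu$ this contradicts
Step 2.
\end{proof}

\subsubsection{The main bound}
The next statement takes the place of \cite[Proposition 4.1]{V1}. The notation
$\mathcal G(M)$, $T$, $W_\rho$, $\widehat A$, $D_\Lambda$ and $\|\cdot\|_k$ is defined in
Sections \ref{a:fio} and \ref{a:wp}.

\begin{prop}\label{gap}
Let $\delta$ be as in Lemma \ref{shadow}. There are $\kappa,C_0>0$ with the following
property. If $M$ is a Fourier integral operator associated with $F_h$, with
$\mathcal G(M)\subset\T(\delta)\times\T(\delta)$ and $\|M\|\le1$, then for small $h$
\[
\|M^N\|\le h^\kappa\qquad\text{for all }N\ge C_0|\log h| .
\]
\end{prop}

\begin{proof}
We will fix a small $\eps>0$. Constants in exponents of $h$ do not depend on $\eps$. Put
$s=h^{1/2-\eps}$, and let $m,n$ be the least integers with
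\[
\theta^m\le s,\qquad\mu_*^n\ge h^{-3\eps}.
\]
Both are $O(|\log h|)$, and $L^n=O(h^{-C\eps})$. It is enough to bound $M^{2m+n}$.

\emph{Step 1: localization near the trapped set.} Let $G$ be the operator on
$L^2(T^*\R)$ obtained by restricting the kernel of $TMT^*$ to the set
\[
\{(\rho',\rho):\ \rho,\rho'\in\T(2\delta),\ |\rho'-F_h\rho|\le s\}.
\]
By Lemma \ref{packets}(a), $G=TMT^*+\hinf$. Since $T^*T=1$, it follows that
$G^j=TM^jT^*+\hinf$ and $\|G^j\|\le2$ for $j\le2m+n$. The kernel of $G^j$ is an integral
over $s$-pseudo-orbits in $\T(2\delta)$. Hence, by Lemma \ref{shadow}, with
$Z=\T_h(C_1s)$ and $C_1\ge2$ large enough,
\[
G^{2m+n}=G^m\,\one_ZG^n\one_Z\,G^m .
\]
It remains to bound $\one_ZG^n\one_Z$.

\emph{Step 2: small balls.} Put $r=C_1L^ns$ and $r'=4L^nr=O(h^{1/2-C\eps})$. Take $\eps$
so small that $L^nr'\to0$ and $(r')^{3/2}\le s$. Let $\{\rho_j\}$ be a maximal
$r$-separated subset of $\T_h$, and partition $Z$ into Borel sets
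$Q_j\subset B(\rho_j,2r)$. If an $s$-pseudo-orbit goes from $q$ to $q'$ in $n$ steps,
then $|F_h^{-n}q'-q|\le(L+\dots+L^n)s\le r$. Therefore
\[
\one_ZG^n\one_Z=\sum_j\one_{Q_j'}G^n\one_{Q_j},\qquad
Q_j'=Z\cap F_h^n\big(B(\rho_j,3r)\big).
\]
The $Q_j$ are disjoint. The $Q_j'$ have bounded overlap, because the balls do and $F_h^n$
is injective. So the norm of the sum is at most
$C\max_j\|\one_{Q_j'}G^n\one_{Q_j}\|$.

\emph{Step 3: linearization.} Fix $j$, and write $\rho=\rho_j$, $\rho'=F_h^n\rho$ and
$\Lambda=\Lambda_n(\rho)$, so that $|\Lambda|\ge h^{-3\eps}$. Put
$\widetilde W_q=W_q\widehat{A_q}$ for $q\in\T_h$. By \eqref{frames} and
Lemma \ref{packets}(b),
\[
\|M\widetilde W_qf-c_q\widetilde W_{F_hq}D_{\mu_q}f\|\le Ch^{1/4}\|f\|_k,\qquad
|c_q|\le1+Ch^{1/4}.
\]
We apply this $n$ times, using $\|M\|\le1$ and $\|D_{\mu_q}f\|_k\le L^k\|f\|_k$. This gives
\begin{equation}\label{lin}
\|M^n\widetilde W_\rho f-c\,\widetilde W_{\rho'}D_\Lambda f\|\le
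Ch^{1/4}L^{kn}\|f\|_k,\qquad|c|\le2 .
\end{equation}

\emph{Step 4: the uncertainty principle.} Let $\psi\in L^2(Q_j)$ and $\psi'\in L^2(Q_j')$
have norm $1$. Define $f,f'$ by $T^*\psi=\widetilde W_\rho f$ and
$T^*\psi'=\widetilde W_{\rho'}f'$. Then $\|f\|,\|f'\|\le1$, and
\[
f=(2\pi h)^{-1/2}\int_{Q_j}\psi(q)\,\widetilde W_\rho^{-1}\phi_q\,dq .
\]
Up to a phase, $\widetilde W_\rho^{-1}\phi_q$ is the Gaussian $\widehat{A_\rho}^{-1}g$
translated in phase space by $h^{-1/2}A_\rho^{-1}(q-\rho)$. It follows that
$\|f\|_k\le C(r'/\sqrt h)^{k+1}=O(h^{-C\eps})$. Also, each $q\in Q_j$ is within $C_1s$ of
$\T_h\cap B(\rho,r')$, and similarly for $Q_j'$ and $\rho'$. By Gaussian decay,
$\mathcal F_1f$ is $\hinf$ in $L^2$ outside $Y$, and $f'$ is $\hinf$ in $L^2$ outside $X$,
where
\[
Y=\big(h^{-1/2}Y_\rho^{r'}\big)(Ch^{-\eps}),\qquad
X=\big(h^{-1/2}X_{\rho'}^{r'}\big)(Ch^{-\eps}).
\]
By Lemma \ref{porous}, these two neighborhoods are $\nu/3$-porous on all scales
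$\ge C'h^{-\eps}$. Now \eqref{lin} and \eqref{fup} give
\begin{align*}
|\langle G^n\psi,\psi'\rangle|
&\le2|\langle D_\Lambda f,f'\rangle|+O(h^{1/4-C\eps})\\
&\le C\big(h^{-2\eps}/|\Lambda|\big)^{\beta_0}+O(h^{1/4-C\eps})
\le Ch^{\eps\beta_0}+O(h^{1/4-C\eps}).
\end{align*}
For small $\eps$, this is bounded by a positive power of $h$, uniformly in $j$.
\end{proof}

\subsubsection{Microlocal uniqueness}

\begin{prop}\label{unique}
Let $v=v(h)$ be polynomially bounded in $L^2(\R)$. Assume that:
\begin{enumerate}
\item[(i)] for each $\rho\in\T$ there is a Fourier integral operator $M_\rho$, associated
with $F_h$ and of amplitude at most $1+o(1)$ near $\rho$, such that $v=M_\rho v$
microlocally near $F\rho$;
\item[(ii)] every point of $\WF(v)$ whose forward $F$-orbit stays in $\mathcal V$ belongs
to $\T$.
\end{enumerate}
Then $\WF(v)\cap\T=\emptyset$.
\end{prop}

\begin{proof}
Split $\T$ into finitely many small disjoint compact pieces, and choose cutoffs
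$0\le b_i\le1$ with small disjoint supports, equal to $1$ near these pieces. For suitable
$\rho_i$, the operator $M=\sum\op(b_i)M_{\rho_i}$ satisfies $\|M\|\le1+o(1)$, and $v=Mv$
microlocally near $\T$. In particular, near $\T$, $F^{-1}$ maps $\WF(v)$ into itself.

We next find a cutoff that does not affect the equation. Fix a small $a>0$. By (ii) and
compactness, there is $m$ such that every $q\in\WF(v)$ with
$q,Fq,\dots,F^{m-1}q\in\mathcal V$ lies in $\T(a)$. Define a compact neighborhood of $\T$ by
\[
\mathcal W=\{q:\ d(F^{-j}q,\T)\le(2-j/m)a\ \text{ for }0\le j<m\}.
\]
If $q\in\WF(v)$ and $Fq\in\mathcal W$, then $q$ satisfies all these inequalities strictly.
For $j<m-1$ this follows from $Fq\in\mathcal W$. For $j=m-1$ it follows from the choice of
$m$, applied to $F^{1-m}q\in\WF(v)$. So there is $b\in C_c^\infty(\mathcal W;[0,1])$ equal
to $1$ near $\T\cup(\WF(v)\cap F^{-1}\mathcal W)$.

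Put $w=\op(b)v$ and $M'=\op(b)M$. Then $w=M'v+\hinf=M'w+\hinf$. If $a$ is small,
Proposition \ref{gap} applies to $M'/\max(1,\|M'\|)$. With $N=\lceil C_0|\log h|\rceil$
we obtain
\[
\|w\|\le\|(M')^N\|\,\|w\|+\hinf\le(1+o(1))^Nh^\kappa\|w\|+\hinf .
\]
Since $(1+o(1))^N=h^{-o(1)}$, we conclude that $w=\hinf$.
\end{proof}

\subsection{An outgoing quasimode}\label{s:quasi}
Suppose that Theorem \ref{main} is false. Testing it with $\delta_0=\gamma=h_0=1/n$, $C=1$
and $\beta=n$, we find $h_n\le1/n$ and $z_n$ with
\[
|\re z_n|\le1/n,\qquad\im z_n\ge-h_n/n,\qquad\|\chi R_{h_n}(z_n)\chi\|>h_n^{-n}.
\]
If $z_n$ is a pole, we move it slightly. The bound $\|R_h(z)\|\le1/\im z$ in the upper
half-plane forces $\im z_n\le Ch_n^n$. We pass to a subsequence with $h_{n+1}\le h_n/2$ and
drop the index. Fix $R$ with $\supp\chi\subset B(0,R)$. After normalization, there is
$u=R_h(z)\chi f$ with
\begin{equation}\label{quasi}
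\|u\|_{L^2(B(0,R))}=1,\qquad\|(P-z)u\|_{L^2}=\hinf,\qquad z=o(1),\qquad\im z=o(h).
\end{equation}

\begin{lem}\label{out}
The set $\WF(u)$ is invariant under the flow, all its trajectories are bounded in the past,
and it meets $K_0$.
\end{lem}

\begin{proof}
Let $\chi_1\in C_c^\infty(B(0,R))$ equal $1$ near $\supp\chi$, and let
$\lambda=h^{-1}\sqrt{E_0+z}$. Then $\im\lambda=o(1)$. By analytic continuation from
$\im z>0$,
\[
(1-\chi_1(x))u(x)=\frac i4\int H_0^{(1)}(\lambda|x-y|)\,([\Delta,\chi_1]u)(y)\,dy .
\]
Elliptic regularity bounds $[\Delta,\chi_1]u$ polynomially, so $u$ is polynomially bounded
on compact sets. For $x\ne y$, the Hankel function is $e^{i|x-y|\re\lambda}$ times a symbol.
Thus, if $(x,\xi)\in\WF(u)$ and $|x|>R$, then $\xi$ is a positive multiple of $x-y$ for some
$|y|<R$. In particular $x\cdot\xi>0$.

By Section \ref{a:prop}, $\WF(u)$ is a nonempty, closed, invariant subset of $p^{-1}(0)$.
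A trajectory that is unbounded in the past contains points with $|x|>R$ and $x\cdot\xi<0$,
so it is not in $\WF(u)$. Finally, the limit points as $t\to-\infty$ of any trajectory in
$\WF(u)$ belong to $K_0\cap\WF(u)$.
\end{proof}

In each of the two cases we now construct a section of the flow, with return map $F$ and
trapped set $\T$, which is met by every trajectory of $K_0$. We also construct a function $v$
whose wavefront set near $\T$ is the trace of $\WF(u)$ on the section. Since $\T$ is totally
disconnected, a neighborhood of it splits into finitely many small disjoint pieces. We place
these side by side in $T^*\R$, and regard $v$ as a function on $\R$.

A trajectory that stays near $K_0$ at all times is trapped, so $\mathcal V$ exists.
Hypothesis (ii) of Proposition \ref{unique} holds because the trajectories of $\WF(u)$ are
bounded in the past. Once (i) is checked, that proposition gives $\WF(u)\cap K_0=\emptyset$.
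This contradicts Lemma \ref{out} and proves the theorem.

\subsection{Proof in the case of obstacle scattering}\label{s:obs}
Replacing $h$ by $1/\re\lambda=(1+o(1))h$ does not change wavefront sets. So we may assume
that $\lambda=h^{-1}+i\sigma$ with $\sigma\to0$.

The section is the boundary. We parametrize it by arclength, $t\mapsto y(t)$, and write
$\eta$ for the tangential momentum. We take for $F_h=F$ the billiard map. By the no-eclipse
condition, its trapped set $\T$ is a compact subset of $\{|\eta|<1\}$. It is hyperbolic, and
it is totally disconnected because it is homeomorphic to a subshift of finite type
\cite{Ik,Mo}. Put
\[
v=\op(b)\,\partial_\nu u,\qquad b\in C_c^\infty(\{|\eta|<1\}),\qquad
b=(1-\eta^2)^{-1/4}\ \text{ near }\T,
\]
where $\nu$ is the outer normal of $\Omega$. By elliptic regularity, $v$ is polynomially
bounded. By Section \ref{a:prop}, it has the required wavefront set.

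Let $\rho\in\T$. Let $y_0,y_1$ be the base points of $\rho$ and $F\rho$, and let $\ell$ be the
oriented line from $y_0$ to $y_1$. This line enters an obstacle transversally beyond each end
of the segment $[y_0,y_1]$. So we can choose $\varphi\in C_c^\infty(\R^2)$, equal to $1$ near
the segment and supported close to it, such that $\ell$ meets $\supp\nabla\varphi$ only inside
the open set $\mathcal O$. Let $\omega=(\cos\vartheta,\sin\vartheta)$. Since $u$ vanishes on
$\partial\Omega$, Green's formula and \eqref{quasi} give
\begin{equation}\label{green}
\int_{\partial\Omega}e^{-i\lambda y\cdot\omega}\varphi\,\partial_\nu u\,dt
=\int_\Omega e^{-i\lambda x\cdot\omega}\,[\Delta,\varphi]u\,dx+\hinf .
\end{equation}

We view both sides as functions of $\vartheta$. Identify the covector
$(\vartheta,-x\cdot\partial_\vartheta\omega)$ with the line through $x$ in the direction
$\omega$. The wavefront set of $\vartheta\mapsto e^{-i\lambda x\cdot\omega}$ then consists of
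the lines through $x$. Hence the right side of \eqref{green} vanishes microlocally near $\ell$.

The left side is $(2\pi h)^{1/2}(H_0+H_1)\partial_\nu u$, where $H_j$ is the contribution of a
small arc around $y_j$. For $\omega$ near the direction of $\ell$, the operator $H_j$ has the
form \eqref{fio}, with $S(\vartheta,t)=-y(t)\cdot\omega$ and $a=\varphi e^{\sigma y\cdot\omega}$.
Its canonical transformation $\kappa_j$ sends $(t,\eta)$, where $\eta=y'(t)\cdot\omega$, to the
line through $y(t)$ in the direction $\omega$. Thus $\kappa_1^{-1}\kappa_0=F$. Moreover
$|\partial_\vartheta\partial_tS|=(1-\eta^2)^{1/2}$, so $H_j$ has amplitude $(1+o(1))b$ near
$\kappa_j^{-1}(\ell)$.

With microlocal inverses, $U_j=H_j\op(b)^{-1}$ therefore has amplitude $1+o(1)$, and
\eqref{green} says that $U_0v+U_1v=0$ microlocally near $\ell$. This is (i), with
$M_\rho=-U_1^{-1}U_0$. \qed

\subsection{Proof in the case of scattering by a potential}\label{s:pot}
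Near each point of $K_0$ there are symplectic coordinates $(y,\eta)$ with $p=\eta_1$, and an
elliptic Fourier integral operator $B$ quantizing them with $BP=hD_{y_1}B$ microlocally
\cite[Theorem 12.3]{Zw}. Since $BB^*$ commutes microlocally with $hD_{y_1}$, we may replace $B$
by $(BB^*)^{-1/2}B$ and assume that it is microlocally unitary.

\emph{The section} (compare \cite{BW}). In such a chart, $K_0$ is the product of an interval and
the slice $K_0\cap\{y_1=0\}$. Since $K_0$ has dimension one, the slice is totally disconnected.
By compactness there are finitely many charts, with operators $B_j$, and compact relatively open
subsets $\T_j$ of their slices, such that every trajectory of $K_0$ meets $\T=\bigcup\T_j$ with
bounded gaps in time. We make the $\T_j$ disjoint by removing successively from $\T_j$ a small
compact open neighborhood of its intersection with $\bigcup_{i<j}\T_i$. The trajectories through
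the removed points cross $\bigcup_{i<j}\T_i$ within a short time, so the gaps remain bounded.

The first return time to $\T$ is continuous, since each $\T_j$ is compact and open in its slice.
So for small $E$ the return map extends to a symplectic map $F^{(E)}$ between neighborhoods of
$\T$ in the surfaces $\{y_1=0,\ \eta_1=E\}$, with coordinates $(y_2,\eta_2)$. It depends smoothly
on $E$, and $\T$ is hyperbolic for $F=F^{(0)}$. We take $F_h=F^{(E)}$ with $E=\re z$.

\emph{The equation.} We multiply $u$ by a cutoff equal to $1$ on $B(0,R)$. Then
$(hD_{y_1}-z)B_ju=0$ microlocally near $\T_j$. Integrating in $y_1$ gives
\begin{equation}\label{normal}
B_ju=e^{izy_1/h}v_j(y_2)\quad\text{microlocally near }\T_j,\qquad v_j=(B_ju)|_{y_1=0}.
\end{equation}
The $v_j$ are the pieces of $v$, and \eqref{normal} identifies their wavefront sets.

Let $\rho\in\T_j$ and $F\rho=\Phi_\tau\rho\in\T_i$, and put $U=B_ie^{-i\tau P/h}B_j^*$. By
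Duhamel's formula, $B_iu=e^{i\tau z/h}UB_ju$ microlocally near $F\rho$. Near $\rho$, $U$ is a
microlocally unitary Fourier integral operator whose canonical transformation
$(y,\eta)\mapsto(y',\eta')$ preserves $\eta_1$. After composing with the Fourier transform in
$y_2$ if necessary, we may assume that $\partial y_2'/\partial\eta_2\ne0$. The kernel of $U$ is then
\[
(2\pi h)^{-3/2}\int e^{\frac ih((y_1'-y_1)\eta_1+S(\eta_1,y_2',y_2))}
a(y_1',\eta_1,y_2',y_2;h)\,d\eta_1 .
\]
Here $S(E,\cdot,\cdot)$ generates $F^{(E)}$, and unitarity gives
$|a|^2=|\partial_{y_2'}\partial_{y_2}S|+O(h)$.

Apply $U$ to \eqref{normal}, cut off near $y_1=0$, and set $y_1'=0$. The phase in $(y_1,\eta_1)$
is $(E-\eta_1)y_1+S$. It has a single critical point, with $\eta_1=E$ and Hessian determinant $-1$.
The remaining factors $e^{-y_1\im z/h}$ and $|e^{i\tau z/h}|$ are $1+o(1)$ by \eqref{quasi}.
Stationary phase gives $v_i=M_\rho v_j$ microlocally near $F\rho$, where $M_\rho$ has the form
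\eqref{fio}, with phase $S(E,\cdot,\cdot)$ and amplitude $1+o(1)$. This is (i). \qed

\appendix
\section{Tools of semiclassical analysis}\label{app}

The parameter $h$ may run through a sequence. We write $\op$ for the Weyl quantization and
$\mathcal F_h$ for the unitary semiclassical Fourier transform. For a polynomially bounded family
$v$, $\rho\notin\WF(v)$ means that $\op(b)v=\hinf$ for some $b\in C_c^\infty$ with $b(\rho)\neq0$.
Two families are equal microlocally near $\rho$ if $\rho$ is not in the wavefront set of their
difference.

\subsection{Fourier integral operators}\label{a:fio}
A Fourier integral operator $M$ associated with $F_h$ is, modulo $\hinf$, a finite sum of operators
$H$ or $H\mathcal F_h$, where $H$ has kernel
\begin{equation}\label{fio}
(2\pi h)^{-1/2}e^{iS(x,y;h)/h}a(x,y;h).
\end{equation}
Here $S$ is real and bounded in $C_c^\infty(\R^2)$, $|\partial_x\partial_yS|\ge c$ on a fixed open
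rectangle, and $a$ is bounded in $C_c^\infty$ of that rectangle. The map
$(y,-\partial_yS)\mapsto(x,\partial_xS)$, preceded in the second case by the rotation
$(x,\xi)\mapsto(\xi,-x)$, is a restriction of $F_h$. We write $\mathcal G(M)$ for the compact part of
the graph of $F_h$ that corresponds to the supports of the functions $a$.

We use the standard calculus \cite[Chapters 10--13]{Zw}, \cite[\S2.3]{DJN}. The operator $M^*M$ is
pseudodifferential, and the square root of its principal symbol is the \emph{amplitude} of $M$. For
\eqref{fio}, the amplitude is $|a|\,|\partial_x\partial_yS|^{-1/2}$. Amplitudes multiply under
composition, and $M$ is microlocally invertible where its amplitude is bounded below. The norm
$\|M\|$ is at most the supremum of the amplitude plus $o(1)$. Finally, $\WF(Mv)\subset F(\WF(v))$.

\subsection{Wave packets}\label{a:wp}
For $\rho=(x_0,\xi_0)$ define the unitary operator
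\[
W_\rho f(x)=h^{-1/4}e^{i\xi_0(x-x_0)/h}f\big((x-x_0)/\sqrt h\big).
\]
Put $g(x)=\pi^{-1/4}e^{-x^2/2}$ and $\phi_\rho=W_\rho g$. The transform
$Tv(\rho)=(2\pi h)^{-1/2}\langle v,\phi_\rho\rangle$ is an isometry from $L^2(\R)$ into $L^2(T^*\R)$.

For $A\in SL_2(\R)$, let $\widehat A$ be the metaplectic operator, with Planck constant $1$. It is the
unitary operator, unique up to a phase, that conjugates the phase space translation by $\zeta$ to the
translation by $A\zeta$. For $A=\diag(\Lambda,\Lambda^{-1})$ it is
$D_\Lambda f=|\Lambda|^{-1/2}f(\cdot/\Lambda)$. It is bounded for the norms
$\|f\|_k=\sum_{i+j\le k}\|x^i\partial^jf\|_{L^2}$, locally uniformly in $A$.

\begin{lem}\label{packets}
Let $M$ be a Fourier integral operator associated with $F_h$.
\begin{enumerate}
\item[(a)] For every $N$,
$|\langle M\phi_\rho,\phi_{\rho'}\rangle|\le
C_N\big(1+h^{-1/2}d((\rho',\rho),\mathcal G(M))\big)^{-N}$,
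up to a term coming from the $\hinf$ remainder in $M$.
\item[(b)] There is an absolute constant $k$ such that, uniformly for $\rho\in\mathcal V$,
\[
\|MW_\rho f-c_\rho W_{F_h\rho}\widehat{d_\rho F_h}\,f\|\le Ch^{1/4}\|f\|_k
\]
for some numbers $c_\rho$ with $|c_\rho|\le\|M\|+Ch^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to a phase, $\mathcal F_hW_{(x_0,\xi_0)}=W_{(\xi_0,-x_0)}\mathcal F_1$. So it suffices to treat one
operator $H$ with kernel \eqref{fio}. Let $\rho=(y_0,\eta_0)$ and $\rho'=(x_0,\xi_0)$. Up to a constant
of modulus $(2\pi)^{-1/2}$, the kernel of $W_{\rho'}^{-1}HW_\rho$ is
\[
e^{i\zeta\cdot(X,Y)}e^{i\Theta(X,Y)}a(x_0+\sqrt hX,y_0+\sqrt hY),\qquad
\zeta=h^{-1/2}(\partial_xS-\xi_0,\ \partial_yS+\eta_0)\big|_{(x_0,y_0)} .
\]
Here $h\Theta$ is $S(x_0+\sqrt hX,y_0+\sqrt hY)$ minus its affine Taylor polynomial. The derivatives
of $\Theta$ of order at least $2$ are bounded.

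(a) Let $d_0$ be the distance from $(x_0,y_0)$ to $\supp a$. The function $e^{i\Theta}a\,g(X)g(Y)$ is
$O(\langle d_0/\sqrt h\rangle^{-N})$ in the Schwartz class. So its Fourier transform at $-\zeta$ is
$O(\langle d_0/\sqrt h\rangle^{-N}\langle\zeta\rangle^{-N})$. This proves (a), since
$d((\rho',\rho),\mathcal G(H))\le C(d_0+\sqrt h|\zeta|)$.

(b) Take $\rho'=F_h\rho$. If $(\rho',\rho)$ is not parametrized by the rectangle, it is at a fixed
distance from $\mathcal G(H)$. Then (a), applied to $W_\rho f=T^*TW_\rho f$, gives the claim with
$c_\rho=0$.

Otherwise $\zeta=0$. Let $Q$ be the quadratic part of $\Theta$. The kernel $e^{iQ}$ is that of a
multiple of $\widehat{d_\rho F_h}$. By Taylor's formula,
\[
I(X):=\int\big(e^{i\Theta}a-e^{iQ}a(x_0,y_0)\big)f(Y)\,dY
=O\big(h^{1/2}\langle X\rangle^3\|f\|_k\big).
\]
On the support of $a$ we have $|\partial_Y\Theta|\ge c|X|-C|Y|$, and the same bound holds everywhere for
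$Q$. Integrating by parts where $|Y|\ll|X|$, and using the decay of $f$ elsewhere, we also get
$I(X)=O(\langle X\rangle^{-5}\|f\|_k)$. The geometric mean of the two bounds is
$O(h^{1/4}\langle X\rangle^{-1}\|f\|_k)$, which gives the $L^2$ estimate. Taking $f=g$ gives the bound
on $c_\rho$.
\end{proof}

\subsection{The fractal uncertainty principle}\label{a:fup}
A set $X\subset\R$ is \emph{$\nu$-porous on scale $\ell$} if every interval of length $\ell$ contains
an interval of length $\nu\ell$ disjoint from $X$. In that case $X(a)$ is $\nu/3$-porous on scale
$\ell$ whenever $\ell\ge3a/\nu$. We use the theorem of Bourgain and Dyatlov \cite{BD}, in the form given
for unbounded porous sets in \cite[\S2.4]{DJN}:

\smallskip
\emph{For each $\nu\in(0,1)$ there are $C,\beta_0>0$ such that
$\|\one_X\mathcal F_\hbar\one_Y\|_{L^2\to L^2}\le C\hbar^{\beta_0}$ for all $0<\hbar\le1$ and all
$X,Y\subset\R$ that are $\nu$-porous on the scales from $\hbar$ to $1$.}
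\smallskip

Suppose that $X,Y$ are $\nu$-porous on all scales $\ge\ell$, and that $|\Lambda|\ge\ell^2$. The kernel of
$D_\Lambda\mathcal F_1^{-1}$ is $|2\pi\Lambda|^{-1/2}e^{ix\xi/\Lambda}$. Multiplying both sets by
$\ell/|\Lambda|$ and taking $\hbar=\ell^2/|\Lambda|$, we obtain
\begin{equation}\label{fup}
\|\one_XD_\Lambda\mathcal F_1^{-1}\one_Y\|\le C\big(\ell^2/|\Lambda|\big)^{\beta_0}.
\end{equation}

\subsection{Propagation of singularities}\label{a:prop}
Let $u$ be polynomially bounded on compact sets, with $(P-z)u=\hinf$ in $L^2$, $z=o(1)$ and $\im z=O(h)$.
Then $\WF(u)$ is a closed, $\Phi_t$-invariant subset of $p^{-1}(0)$. If it is empty, then $u=\hinf$ in
$L^2_{\rm loc}$. For potentials, see \cite[Appendix E]{DZ}.

For obstacles, $u$ satisfies the Dirichlet condition and $\WF(u)$ is the wavefront set up to the boundary.
Incoming and reflected covectors are identified, and tangent rays continue in a straight line, which makes
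$\Phi_t$ continuous. At boundary points with $|\eta|<1$, $\WF(u)$ coincides with $\WF(\partial_\nu u)$. These
statements are the semiclassical form of the theorem of Melrose and Sj\"ostrand \cite{MS},
\cite[Chapter 24]{Ho}. As in \cite{Le}, one applies that theorem to $\sum_ne^{-i\lambda_nt}u_n(x)$, along a
sequence with $h_{n+1}\le h_n/2$. This sum solves the Dirichlet wave equation modulo a function smooth in $t$,
and its wavefront set is the cone generated by $\WF(u)$.

\end{document}
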